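\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\eo}{e_{\mathrm{orb}}}

\begin{document}

\title[K3 quotients of Abelian or K3 surfaces]{A short proof of the lattice criteria for K3 quotients of Abelian or K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, generalized Kummer surfaces, lattices of Kummer type, orbifold Euler number}

\begin{abstract}
Garbagnati showed that the K3 surfaces birational to the quotient of an Abelian surface by a finite group $G$ can be recognized from a primitive sublattice of the N\'eron--Severi group, and also from a configuration of rational curves. She proved a similar lattice criterion for quotients of K3 surfaces by Abelian groups.

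We give a short proof of these three theorems, for all the groups and all Picard numbers at once. It needs no explicit divisible classes, no computer calculation and no K\"ahler--Einstein metric. The main step is a count of singular points, which shows that the relevant normal K3 surfaces always have a non-trivial cover.
\end{abstract}

\maketitle

\section{Introduction}

A class of K3 surfaces is easiest to study when it can be detected in the N\'eron--Severi group, since its moduli are then those of lattice polarized K3 surfaces. Here we consider the K3 surfaces $X$ which are minimal models of quotients $Y/G$, with $Y$ an Abelian or a K3 surface and $G$ a finite group.

The prototype is a theorem of Nikulin \cite{NikKummer}, by which each of the following conditions characterizes the Kummer surfaces:\\
$i)$ $NS(X)$ contains a primitive copy of the Kummer lattice;\\
$ii)$ $X$ carries sixteen pairwise disjoint smooth rational curves.\\
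For other groups, Garbagnati \cite{G} raised two questions.

\medskip
{\bf Question A)} Can the minimal models of the quotients $Y/G$ be recognized from a primitive sublattice of the N\'eron--Severi group?

\medskip
{\bf Question B)} Can they be recognized from a configuration of rational curves?

\medskip
We give a new proof of her main results, which say that the answer is yes for
\begin{itemize}
\item Questions A) and B), when $Y$ is an Abelian surface (Theorem \ref{thm: Abelian});
\item Question A), when $Y$ is a K3 surface and $G$ is Abelian (Theorem \ref{thm: K3}).
\end{itemize}

Before \cite{G}, and apart from Nikulin's theorem, Question A) had been treated by Bertin \cite{B} for cyclic groups acting on Abelian surfaces and by Garbagnati and Sarti \cite{GS} for involutions of K3 surfaces. Barth \cite{Barth} had answered Question B) for $\Z/3\Z$ acting on an Abelian surface. The proof in \cite{G} proceeds group by group. It finds generators of each lattice, counts the roots by computer, and builds a tower of covers from explicit divisible classes. Higher Picard numbers are reached by deformation, and Question B) requires a further analysis of overlattices. Roulleau \cite{R} extended this method to the two actions on tori without a global fixed point; see also \cite{GPP} for a classification of ADE configurations on K3 surfaces and of their covers.

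There is also an analytic route to Question B). Kobayashi and Todorov \cite[Corollary 10]{KT} proved that a normal K3 surface with orbifold Euler number zero is a quotient of a torus. This contains the main difficulty of the question, and it rests on the existence of Ricci-flat K\"ahler metrics on orbifolds. We do not use it.

Our argument is the following. Contract the given curves. The resulting surface has orbifold Euler number zero, and the orders of its local groups involve only the primes $2$ and $3$. An elementary inequality shows that \emph{every} normal K3 surface with these two properties has a non-trivial cover (Lemma \ref{lem: count}). Both properties pass to covers, so we never need to know which cover has been found. Since Galois covers by normal K3 surfaces have bounded degree, some Galois cover must be an Abelian surface.

To our knowledge the proof of Lemma \ref{lem: count} is new. The tools around it are not. Forcing a divisible class by the length of a discriminant group is a standard device, applied to individual configurations in \cite{G,R}. A termwise estimate similar to \eqref{eq: local} appears in \cite[Lemma 1]{CKO}. Lemma \ref{lem: H1}, and the use of Euler numbers to control the degree of a cover, go back to Xiao \cite{X}. The boundedness of Galois covers by K3 surfaces is exploited by Shimada and Zhang \cite[Section 4]{SZ} and in \cite[Remark 4]{CKO}. The closest argument is that of Jo and Park \cite{JP}, who produce smooth covers of symplectic $4$-orbifolds from the non-vanishing of the first homology of the smooth locus. They deduce this non-vanishing from \cite{KT}, whereas we prove it directly in the case we need. Finally, the passage from lattices to curves is the usual Weyl chamber argument; compare \cite[Lemma 3.1]{B}, \cite[Section 3]{G} and \cite{Sh,Sch}. We include proofs of all these steps.

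Section \ref{sec: preliminaries} collects basic facts, and Section \ref{sec: curves} turns a primitive embedding into a configuration of curves. Quotients of Abelian surfaces are treated in Section \ref{sec: Abelian} and quotients of K3 surfaces in Section \ref{sec: K3}. No result of \cite{G} is used.

\medskip
{\bf Notation}:\\
$\bullet$ Surfaces are complex and projective, as in \cite{G}, and group actions are faithful.\\
$\bullet$ An action is \emph{symplectic} if it preserves a nowhere vanishing holomorphic $2$-form.\\
$\bullet$ $\mathbb{D}_8$ and $\mathbb{D}_{12}$ denote the binary dihedral groups of orders $8$ and $12$, and $\mathbb{T}$ the binary tetrahedral group, of order $24$.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Lattices}\label{subsec: lattices}
A \emph{root} is a vector of square $-2$. A negative definite lattice spanned by roots is an orthogonal sum of lattices $A_n$, $D_n$, $E_n$, and it determines its Dynkin diagram.

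Let $F$ be a non-degenerate sublattice of a unimodular lattice $\Lambda$, and let $K=\Lambda\cap(F\otimes\Q)$ be its primitive closure. As a group, $K$ is a direct summand of $\Lambda$. Hence the restriction map $\Lambda=\Lambda^\vee\to F^\vee$ has image $K^\vee$. In particular, if $F=K$, then $F^\vee/F$ is a quotient of the free group $\Lambda/F$, so it is generated by $\rk\Lambda-\rk F$ elements.

\subsection{Normal K3 surfaces}\label{subsec: normal K3}
A \emph{normal K3 surface} is a normal surface $S$ whose minimal resolution $\widetilde S$ is a K3 surface. We write $S^\circ$ for its smooth locus. A singular point $x$ has a neighbourhood $B/\Gamma_x$, where $B\subset\C^2$ is a ball and the \emph{local group} $\Gamma_x\subset SL_2(\C)$ is finite. The exceptional curves over $x$ are smooth rational curves forming an ADE diagram, which determines $\Gamma_x$. Let $n_x$ be the number of these curves, $d_x$ the order of the discriminant group of the lattice they span, and $g_x=|\Gamma_x|$:
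\begin{equation}\label{eq: ADE}
\begin{array}{|c||c|c|c|c|c|}
\hline
 &A_n&D_n&E_6&E_7&E_8\\ \hline
g_x&n+1&4(n-2)&24&48&120\\ \hline
d_x&n+1&4&3&2&1\\ \hline
\end{array}
\end{equation}
Conversely, irreducible curves on a K3 surface with negative definite intersection matrix are smooth rational curves forming a disjoint union of ADE diagrams. Such an \emph{ADE configuration} can be contracted to give a normal K3 surface. For these facts see \cite{Artin} and \cite[Chapter III]{BHPV}.

\begin{definition}
We let $F(S)\subset NS(\widetilde S)$ be the lattice spanned by the exceptional curves, and $K(S)$ its primitive closure in $NS(\widetilde S)$, or equivalently in $H^2(\widetilde S,\Z)$.
\end{definition}

The \emph{orbifold Euler number} of a surface $S$ with ADE singularities is $\eo(S)=e(S^\circ)+\sum_x 1/g_x$. It does not change if finitely many smooth points are counted among the singular ones, with $g_x=1$. It is $0$ for an Abelian surface. A tree of $n$ smooth rational curves has Euler number $n+1$, so for a normal K3 surface
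\begin{equation}\label{eq: Euler}
\eo(S)=24-\sum_{x}\Big(n_x+1-\frac1{g_x}\Big).
\end{equation}

Let a finite group $G$ act on an Abelian or K3 surface $Y$. If the minimal model of $Y/G$ is a K3 surface, then pulling back its $2$-form shows that $G$ is symplectic. If $G$ is symplectic, then only finitely many points have non-trivial stabilizer, and $Y/G$ has trivial canonical class and ADE singularities, whose local groups are the stabilizers. Its minimal model is therefore its minimal resolution. When $Y$ is a K3 surface, this resolution has no holomorphic $1$-forms, so it is again a K3 surface.

\subsection{Covers}
A \emph{cover} of a normal K3 surface $S$ is a finite morphism $Z\to S$ from a connected normal surface which is \'etale over $S^\circ$. By the Riemann existence theorem, covers correspond to subgroups of finite index of $\pi_1(S^\circ)$. Compositions and Galois closures of covers are covers.

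\begin{lemma}\label{lem: covers}
Let $Z\to S$ be a cover of degree $m$. Then $Z$ is a normal K3 surface or an Abelian surface, its local groups are subgroups of those of $S$, and $\eo(Z)=m\,\eo(S)$. The deck transformations act symplectically on the minimal resolution $\widetilde Z$.
\end{lemma}

\begin{proof}
Since $B\setminus\{0\}$ is simply connected, the preimage of $B/\Gamma_x$ is a disjoint union of quotients $B/\Gamma_z$, one for each point $z$ over $x$, with $\Gamma_z\subset\Gamma_x$ and $\sum_z[\Gamma_x:\Gamma_z]=m$. Thus $Z$ has ADE singularities and $\sum_z1/g_z=m/g_x$. As the cover is \'etale over $S^\circ$, the formula for $\eo(Z)$ follows.

The $2$-form of $S^\circ$ pulls back to a form which is invariant under deck transformations and has neither zeros nor poles outside a finite set. Minimal resolutions of ADE singularities are crepant, so this form trivializes the canonical bundle of $\widetilde Z$. By the classification of surfaces, $\widetilde Z$ is a K3 or an Abelian surface. In the second case it contains no rational curve, so $Z=\widetilde Z$.
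\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma 2]{X}}]\label{lem: H1}
For a normal K3 surface $S$ we have
\[H_1(S^\circ,\Z)\simeq F(S)^\vee/K(S)^\vee.\]
\end{lemma}

\begin{proof}
Let $E\subset\widetilde S$ be the exceptional set, so that $H^2(E,\Z)=F(S)^\vee$. Lefschetz duality gives $H_1(S^\circ,\Z)\simeq H^3(\widetilde S,E;\Z)$. Since $H^3(\widetilde S,\Z)=0$, this is the cokernel of $H^2(\widetilde S,\Z)\to F(S)^\vee$. By Section \ref{subsec: lattices}, the image of this map is $K(S)^\vee$.
\end{proof}

\section{A preliminary result on rational curves}\label{sec: curves}

\begin{lemma}\label{lem: nef}
Let $X$ be a K3 surface and let $h\in NS(X)\otimes\R$ be nef, with $h^2>0$. The irreducible curves orthogonal to $h$ form an ADE configuration. They span the same lattice as the roots of $NS(X)$ orthogonal to $h$.
\end{lemma}

\begin{proof}
By the Hodge index theorem, $h^\perp$ is negative definite. A linear relation among the curves can be written $D\equiv D'$, with $D,D'\geq0$ having no common component. Then $D^2=D\cdot D'\geq0$, which forces $D=D'=0$. So the intersection matrix of the curves is negative definite, and they form an ADE configuration. In particular their classes are roots. If $\delta$ is any root orthogonal to $h$, then $\delta$ or $-\delta$ is effective by Riemann--Roch. Since $h$ is nef, every component of this divisor is orthogonal to $h$.
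\end{proof}

\begin{proposition}\label{prop: curves}
Let $S_0$ be a normal K3 surface, and let $X$ be a K3 surface such that $K(S_0)$ embeds primitively in $NS(X)$. Then $X$ is the minimal resolution of a normal K3 surface $S$ for which there is an isometry $K(S_0)\to K(S)$ taking $F(S_0)$ onto $F(S)$. In particular $S$ and $S_0$ have the same singularities.
\end{proposition}

\begin{proof}
Put $F=F(S_0)$ and $K=K(S_0)$. Lemma \ref{lem: nef}, applied on $\widetilde S_0$ to the pull-back of an ample class of $S_0$, shows that the roots of $K$ span exactly $F$.

Now regard $K$ as a primitive sublattice of $NS(X)$, and let $V=K^\perp\otimes\R$. As $K$ is negative definite, the vectors of positive square form a non-empty open subset of $V$. By primitivity, a root of $NS(X)$ outside $K$ is not in $K\otimes\Q$, so it is orthogonal only to a proper hyperplane of $V$. Choose $h\in V$ with $h^2>0$ outside these countably many hyperplanes. The roots orthogonal to $h$ are then exactly the roots of $K$.

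A product of reflections in roots takes $h$ or $-h$ to a nef class \cite[Chapter 8, Section 2]{H}. After composing the embedding with an isometry of $NS(X)$, we may therefore assume that $h$ is nef. By Lemma \ref{lem: nef}, the curves orthogonal to $h$ form an ADE configuration which spans $F$. Its contraction $S$ has $F(S)=F$ and $K(S)=K$.
\end{proof}

\section{Quotients of Abelian surfaces}\label{sec: Abelian}

\subsection{Definitions and known results}
We first recall the groups and lattices which occur in the statement.

\begin{theorem}[{\cite[Section 3]{F}}; see also {\cite[Section 3.1]{R}}]\label{thm: Fujiki}
Let $G\neq1$ be a finite group acting symplectically on a two-dimensional complex torus and fixing the origin. Then $G$ is $\Z/n\Z$ with $n\in\{2,3,4,6\}$, or $\mathbb{D}_8$, $\mathbb{D}_{12}$ or $\mathbb{T}$. Up to isomorphism, the non-cyclic actions form four holomorphic families over $\mathbb{P}^1$: one each for $\mathbb{D}_{12}$ and $\mathbb{T}$, and two for $\mathbb{D}_8$, in which the group fixes two and four points respectively.
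\end{theorem}

Following \cite{G}, we denote the last two by $\mathbb{D}_8$ and $\mathbb{D}_8'$. This gives eight \emph{types} of action, each of which occurs on an Abelian surface $A$, with $A/G$ a normal K3 surface.

\begin{definition}
For an action of type $G$ on an Abelian surface $A$, put $F_G=F(A/G)$ and $K_G=K(A/G)$. One calls $K_G$ a \emph{lattice of Kummer type}.
\end{definition}

These lattices depend only on the type. For cyclic groups they are the lattices of \cite{NikKummer} and \cite{B}. In each of the other four families the stabilizers can be linearized, so the family of quotients is locally a product and has a simultaneous minimal resolution. By Ehresmann's theorem the lattices are constant along the connected base.

We list the lattices $F_G$ for reference (see \cite{G,R}). The list plays no role in the proofs.
\[
\begin{array}{|c|c||c|c|}
\hline
G&F_G&G&F_G\\ \hline
\Z/2\Z&A_1^{16}&\mathbb{D}_8&D_4^2\oplus A_3^3\oplus A_1^2\\
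\Z/3\Z&A_2^9&\mathbb{D}_8'&D_4^4\oplus A_1^3\\
\Z/4\Z&A_3^4\oplus A_1^6&\mathbb{D}_{12}&D_5\oplus A_3^3\oplus A_2^2\oplus A_1\\
\Z/6\Z&A_5\oplus A_2^4\oplus A_1^5&\mathbb{T}&E_6\oplus D_4\oplus A_2^4\oplus A_1\\ \hline
\end{array}
\]

\subsection{Construction of the Abelian surface}
Consider the following condition on a normal K3 surface $S$:
\begin{equation}\tag{$*$}
\eo(S)=0,\ \text{ and every $g_x$ is of the form $2^a3^b$.}
\end{equation}
By Lemma \ref{lem: covers}, it is inherited by every normal K3 surface which covers $S$.

\begin{lemma}\label{lem: count}
A normal K3 surface satisfying $(*)$ has a cover of degree greater than $1$.
\end{lemma}

\begin{proof}
Suppose that $S$ satisfies $(*)$ and has no such cover. By Lemma \ref{lem: H1}, the lattice $F=F(S)$ is primitive in $H^2(\widetilde S,\Z)$. Let $r=\sum_x n_x$ be its rank. By Section \ref{subsec: lattices}, the group $F^\vee/F$ is generated by $22-r$ elements. It is a direct sum of groups of orders $d_x$, so a given prime divides $d_x$ for at most $22-r$ singular points $x$. By $(*)$ and \eqref{eq: ADE}, every $d_x$ is divisible by $2$ or by $3$. Hence there are at most $2(22-r)$ singular points, that is,
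\begin{equation}\label{eq: 44}
\sum_x(2n_x+1)\leq44.
\end{equation}

On the other hand, every ADE singularity satisfies
\begin{equation}\label{eq: local}
n_x+1-\frac1{g_x}<\frac6{11}\,(2n_x+1).
\end{equation}
Indeed, this inequality is equivalent to $(5-n_x)g_x<11$. That is clear for $n_x\geq5$, and for $A_1,A_2,A_3,A_4,D_4$ the product equals $8,9,8,5,8$.

Since $\eo(S)=0$, formulas \eqref{eq: Euler}, \eqref{eq: local} and \eqref{eq: 44} give the contradiction
\[
24=\sum_x\Big(n_x+1-\frac1{g_x}\Big)<\frac6{11}\cdot44=24.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop: torus}
A normal K3 surface $S$ satisfying $(*)$ is isomorphic to $A/H$, where $A$ is an Abelian surface and $H$ is a finite symplectic group containing no non-trivial translation.
\end{proposition}

\begin{proof}
Let $Y\to S$ be a Galois cover with group $Q$, where $Y$ is a normal K3 surface; the identity of $S$ is an example. Then $Q$ acts symplectically on $\widetilde Y$, so $\widetilde Y/Q$ is a normal K3 surface, and $\eo(\widetilde Y/Q)=24/|Q|$ by Lemma \ref{lem: covers}. But \eqref{eq: Euler} takes only finitely many values on normal K3 surfaces, because $\sum n_x\leq22$. So $|Q|$ is bounded, and we may choose $Y\to S$ of maximal degree.

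The surface $Y$ satisfies $(*)$, so by Lemma \ref{lem: count} it has a cover $Y'\to Y$ of degree greater than $1$. Let $Z\to S$ be the Galois closure of $Y'\to S$, with group $P$. By maximality, $Z$ is not a normal K3 surface. By Lemma \ref{lem: covers}, it is an Abelian surface and $P$ is symplectic. Let $N\subset P$ be the normal subgroup of translations, and take $A=Z/N$ and $H=P/N$.
\end{proof}

\subsection{The main theorem}
The next statement combines the two main theorems of \cite[Section 4]{G}.

\begin{theorem}\label{thm: Abelian}
Let $G$ be one of the types $\Z/n\Z$ $(n=2,3,4,6)$, $\mathbb{D}_8$, $\mathbb{D}_8'$, $\mathbb{D}_{12}$, $\mathbb{T}$. For a K3 surface $X$ the following are equivalent:
\begin{itemize}
\item[(a)] $X$ is the minimal model of $A/G$, for an action of type $G$ on some Abelian surface $A$;
\item[(b)] $K_G$ embeds primitively in $NS(X)$;
\item[(c)] $NS(X)$ contains a copy of $F_G$ with a basis consisting of classes of smooth irreducible curves.
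\end{itemize}
\end{theorem}

\begin{proof}
Fix one action of type $G$ on an Abelian surface $A_0$, and put $S_0=A_0/G$. The implication (a)$\Rightarrow$(b) holds by the definition of $K_G$, and (b)$\Rightarrow$(c) is Proposition \ref{prop: curves}.

Assume (c). Since $F_G$ is negative definite, the curves form an ADE configuration. Its contraction $S$ has the same singularities as $S_0$. Hence $\eo(S)=\eo(S_0)=e(A_0)/|G|=0$, and every $g_x$ divides $|G|$, which divides $24$. So $S$ satisfies $(*)$, and $S=A/H$ as in Proposition \ref{prop: torus}. It remains to identify $H$.

We first show that $|H|\leq|G|$. Taking linear parts embeds $H$ in $SL_2(\C)$. If $|H|$ is odd, then $H$ is cyclic. It is non-trivial, so the linear part of a generator has no eigenvalue $1$, and the generator has a fixed point. Thus $|H|$ is one of the $g_x$, and divides $|G|$. If $|H|$ is even, then $H$ has a unique involution, of the form $z\mapsto a-z$. Its $16$ fixed points are exactly the points with stabilizer of even order. Counting them by orbits gives
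\[
16=|H|\sum_{g_x\text{ even}}\frac1{g_x}.
\]
In particular some $g_x$ is even, so $|G|$ is even and the same count applies to $G$ acting on $A_0$. The sums for $S$ and $S_0$ agree, so $|H|=|G|$.

The image of the origin in $S_0$ has local group $G$. Hence some point of $A$ has a stabilizer in $H$ isomorphic to $G$. As $|H|\leq|G|$, this stabilizer is all of $H$, and we take the point as the origin of $A$. Finally, the points fixed by the whole group correspond to the singular points with $g_x=|G|$. Their number is thus the same on $A$ as on $A_0$, which distinguishes $\mathbb{D}_8$ from $\mathbb{D}_8'$. So the action on $A$ has type $G$.
\end{proof}

\begin{rem}
The groups $\mathbb{D}_8$ and $\mathbb{T}$ also have symplectic actions without translations and without a global fixed point. These give two further types, and the ten types have pairwise different singularities \cite[Section 3.1]{R}. Propositions \ref{prop: curves} and \ref{prop: torus} apply to them unchanged, so they also prove Roulleau's analogue of Theorem \ref{thm: Abelian} for projective K3 surfaces.
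\end{rem}

\section{Quotients of K3 surfaces}\label{sec: K3}

Let $G$ be a finite Abelian group acting symplectically on a K3 surface $Y_0$, and put $M_G=K(Y_0/G)$. Nikulin showed that there are fourteen non-trivial such groups, and that $M_G$ depends only on $G$ \cite[Theorem 4.5 and Sections 6, 7]{Niksympl}.

\begin{theorem}\label{thm: K3}
For such a group $G$ and a K3 surface $X$ the following are equivalent:
\begin{itemize}
\item[(a)] $X$ is the minimal model of $Y/G$, for an action of $G$ on some K3 surface $Y$;
\item[(b)] $M_G$ embeds primitively in $NS(X)$.
\end{itemize}
\end{theorem}

\begin{proof}
The action in (a) is symplectic, so (a)$\Rightarrow$(b) holds by the definition of $M_G$.

Assume (b). Put $S_0=Y_0/G$, and let $X\to S$ be the contraction given by Proposition \ref{prop: curves}. The complement of a finite set in $Y_0$ is simply connected, so $\pi_1(S_0^\circ)\simeq G$. Since $G$ is Abelian, Lemma \ref{lem: H1} gives
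\[H_1(S^\circ,\Z)\simeq H_1(S_0^\circ,\Z)\simeq G.\]
Hence there is a Galois cover $Y\to S$ with group $G$. As $S$ and $S_0$ have the same singularities, Lemma \ref{lem: covers} gives
\[\eo(Y)=|G|\,\eo(S)=|G|\,\eo(S_0)=e(Y_0)=24.\]
So $Y$ is not an Abelian surface, and is therefore a normal K3 surface. Every term of the sum in \eqref{eq: Euler} is positive, so $Y$ is smooth. Thus $Y$ is a K3 surface, and $X$ is the minimal resolution of $S=Y/G$.
\end{proof}

\end{document}
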